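# Priestley duality for recurrent dynamics without properness or compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalies and Vandervorst proved that the recurrent components of a continuous and proper dynamical system on a compact space form the Priestley spectrum of its attractor lattice. We examine each of the three hypotheses. Properness can be dropped on every compact space if chain components are used, and on every compact sober space with the original definitions. On separable metrizable spaces we replace compactness and properness by a necessary and sufficient condition. On arbitrary spaces we realize the spectrum of a slightly larger lattice as the space of recurrent components of a compactification, and we show that the enlargement is unavoidable. A single point of discontinuity can destroy the duality.

## 1 Introduction

Conley's theory [3] describes the recurrent part of a dynamical system $\varphi$ on a space $X$ through its attractors. The attractors and the attractor-repeller pairs form bounded distributive lattices $\mathsf{Att}(\varphi)$ and $\mathsf{ARpair}(\varphi)$, and every such lattice $\mathsf L$ has a Priestley spectrum $\Sigma\mathsf L$. Kalies and Vandervorst [9] assign a prime ideal $\Phi(\xi)$ to each component $\xi\in\mathsf{RC}(\varphi)$ of the recurrent set $\mathsf R(\varphi)$. Their main result [9, Thm. A] states that a continuous and proper system on a compact space has the following property:

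**(KV)** *$\Phi\colon\mathsf{RC}(\varphi)\to\Sigma\mathsf{Att}(\varphi)$ is an isomorphism.*

Throughout, spaces of components carry the quotient topology, and an isomorphism of ordered spaces is a homeomorphism that is also an order-isomorphism. Compact spaces need not be Hausdorff. A system is *proper* if its time-$t$ maps are closed and have compact fibers.

The theorem has been applied to product systems on compact metric spaces in [10]. For general systems, [9, Thm. C] gives a continuous injection of $\mathsf{RC}(\varphi)$ into $\Sigma\mathsf{ARpair}(\varphi)$, and [9, Sect. 8] proposes this spectrum as a compactification of the dynamics.

Our first result removes properness. Let $\mathsf{CC}(\varphi)$ be the poset of chain components in Conley's sense.

**Theorem A** (Thm. 4.1). *For every continuous dynamical system on a compact space, $\Phi\colon\mathsf{CC}(\varphi)\to\Sigma\mathsf{ARpair}(\varphi)$ is an isomorphism. Moreover, $\mathsf{ARpair}(\varphi)$ is isomorphic to the lattice of Conley's attractors $\omega(U)$.*

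The recurrent set of [9] consists of complete orbits, and a chain component need not contain one. This leads to the condition

**(O)** *every nonempty, closed, forward invariant set contains a complete orbit.*

**Theorem B** (Thm. 4.2). *Let $\varphi$ be continuous and $X$ compact. Then (O) implies (KV), and (O) holds if $X$ is sober or if $\varphi^1$ is a closed map. Furthermore, (O) is necessary and sufficient for $\mathsf{RC}\cong\Sigma\mathsf{ARpair}$ to hold, via $\Phi$, for all closed subsystems of $\varphi$.*

Thus compact fibers are never needed, and on sober spaces continuity alone suffices. Property (KV) can fail on a compact $T_1$-space (Example 7.1). Without continuity the spectrum can have more points than the phase space (Example 7.2).

We next remove compactness. Call a half-orbit *chain Cauchy* if, at every given precision, any two points sufficiently far along it are joined by a chain. On separable metrizable spaces such half-orbits turn out to converge to chain components, even when they have no cluster points. This gives an exact criterion.

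**Theorem C** (Thms. 5.3 and 5.4). *Let $\varphi$ be a jointly continuous system on a separable metrizable space. Then (KV) holds if and only if*

- *no infinite family of recurrent components is locally finite in $\mathsf R(\varphi)$, and*
- *every backward half-orbit is chain Cauchy, and the chain component to which it converges contains a complete orbit.*

*The requirement on complete orbits is automatic if $\varphi$ is proper.*

Theorem 5.4 also gives the corresponding criterion for the isomorphism in Theorem A.

For arbitrary spaces we use the lattice $\mathsf{Germ}(\varphi)$ of attracting neighborhoods modulo eventual inclusion. It equals $\mathsf{Att}(\varphi)$ in the setting of [9, Thm. A]. In general $\Sigma\mathsf{Att}\subseteq\Sigma\mathsf{ARpair}\subseteq\Sigma\mathsf{Germ}$, and we identify the two subspaces in Proposition 2.2.

**Theorem D** (Thms. 6.1–6.3).

1. *Every continuous system on a $T_0$-space has a compactification $\psi$ with $\mathsf{RC}(\psi)\cong\Sigma\mathsf{Att}(\psi)\cong\Sigma\mathsf{Germ}(\varphi)$, induced by restriction of attracting neighborhoods.*
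2. *For the translation flow on $\mathbb R^2$, no compactification realizes $\Sigma\mathsf{ARpair}(\varphi)$ or $\Sigma\mathsf{Att}(\varphi)$ in this way.*
3. *With no hypothesis on $\varphi$ or $X$, there is an equivariant map into a continuous system $\psi$ on a compact Hausdorff space which induces $\mathsf{RC}(\psi)\cong\Sigma\mathsf{Germ}(\varphi)$.*

Several ingredients are classical. The description of chains by attracting sets in Section 3 is Conley's argument, which has been extended to noncompact metric spaces by Hurley [6], to semiflows with open covers by Patrão and San Martin [11], and to uniform spaces by Akin and Wiseman [2]. Akin and Auslander [1] construct compactifications of locally compact systems that preserve the chain relation. The appendix adapts the inverse limit theorems of A. H. Stone [12] and of Steenrod, the latter in the form for sober spaces given by Fujiwara and Kato following Gabber [5]. The maps $\Phi$ and $\Psi$, and the idea of assigning prime ideals to orbits, come from [9].

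## 2 Germs of attracting neighborhoods

Let $\mathbb T$ be $\mathbb Z$ or $\mathbb R$. A *dynamical system* on a topological space $X$ is a family of maps $\varphi^t\colon X\to X$, $t\in\mathbb T^+$, with $\varphi^0=\mathrm{id}$ and $\varphi^{t+s}=\varphi^t\varphi^s$. It is *continuous* if each $\varphi^t$ is continuous. Preimages are denoted by $\varphi^{-t}$. A *complete orbit* is a map $\gamma\colon\mathbb T\to X$ with $\varphi^t\gamma(s)=\gamma(s+t)$ for all $t\ge0$, and we use the same letter for its image. The union of the complete orbits contained in $U$ is $\operatorname{Inv}(U)$.

**In this section no assumptions are made on $\varphi$ or $X$.**

### 2.1 Three lattices

A set $U$ is an *attracting neighborhood* if $\varphi^t(\operatorname{cl}U)\subseteq\operatorname{int}U$ for all large $t$. Its *attractor*, *basin* and *repeller* are
$$A_U=\operatorname{Inv}(U),\qquad B_U=\bigcup_{t\ge0}\varphi^{-t}(U),\qquad R_U=X\smallsetminus B_U .$$
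We have $\operatorname{cl}U\subseteq B_U$, and $x\in R_U$ if and only if $\varphi^t(x)\in R_U$. Attracting neighborhoods form a lattice under $\cup$ and $\cap$. The maps $U\mapsto A_U$ and $U\mapsto(A_U,R_U)$ are homomorphisms onto $\mathsf{Att}(\varphi)$ and $\mathsf{ARpair}(\varphi)$, where $(A,R)\le(A',R')$ means $A\subseteq A'$ and $R\supseteq R'$; see [9, Sect. 2].

For subsets of $X$ write $U\preceq V$ if $\varphi^t(U)\subseteq V$ for all large $t$. Write $U\approx V$ if $U\preceq V\preceq U$. The relation $\preceq$ is transitive and compatible with $\cup$ and $\cap$. Hence the attracting neighborhoods modulo $\approx$ form a bounded distributive lattice $\mathsf{Germ}(\varphi)$, ordered by $\preceq$. If $U$ is an attracting neighborhood, then so are $\operatorname{int}U$ and $\operatorname{cl}U$, and they have the same germ as $U$. Since $U\preceq V$ implies $A_U\subseteq A_V$ and $B_U\subseteq B_V$, there are surjective homomorphisms
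$$\mathsf{Germ}(\varphi)\to\mathsf{ARpair}(\varphi)\to\mathsf{Att}(\varphi).\tag{2.1}$$

We use the following facts from Priestley duality [4]. The set $\Sigma\mathsf L$ of prime ideals, ordered by inclusion, is a compact Hausdorff space with basis $\{I: a\notin I,\ b\in I\}$, $a,b\in\mathsf L$. Its clopen down-sets are exactly the sets $\{I:a\notin I\}$. One has $a\le b$ if and only if every prime ideal containing $b$ contains $a$. A surjection $\mathsf L\to\mathsf L'$ identifies $\Sigma\mathsf L'$ with a closed ordered subspace of $\Sigma\mathsf L$, which is all of $\Sigma\mathsf L$ only if the surjection is an isomorphism.

By (2.1) we may therefore write
$$\Sigma\mathsf{Att}(\varphi)\subseteq\Sigma\mathsf{ARpair}(\varphi)\subseteq\Sigma\mathsf{Germ}(\varphi).$$
We regard prime ideals as families of attracting neighborhoods. A *tile* of $I$ is a set $U\smallsetminus V$ with $U\notin I$ and $V\in I$; cf. the Morse tiles of [8].

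### 2.2 The prime ideal of a half-orbit

A *forward half-orbit* is a family $(\varphi^t(x))_{t\ge0}$, with tails $\{\varphi^s(x):s\ge t\}$. A *backward half-orbit* is a family $(\gamma(t))_{t\le0}$ with $\gamma$ a complete orbit, and its tails are $\{\gamma(s):s\le t\}$. For a half-orbit $\eta$ put
$$J(\eta)=\{U:\text{some tail of }\eta\text{ misses }U\}.$$
We write $J(x)$ when $\eta$ is the forward half-orbit of $x$.

**Lemma 2.1.** *$J(\eta)$ is a prime ideal of $\mathsf{Germ}(\varphi)$, and each of its tiles contains a tail of $\eta$. Moreover $J(x)=\{U:x\in R_U\}$, and $J(\eta)=\{U:\gamma\not\subseteq A_U\}$ if $\eta$ is the backward half of $\gamma$.*

*Proof.* A forward half-orbit that meets $U$ has a tail in $U$. If $\gamma(t)\in U$ for arbitrarily negative $t$, then $\gamma\subseteq U$. So $\eta$ has either a tail in $U$ or a tail missing $U$, and the two formulas hold. The formulas show that membership in $J(\eta)$ depends only on the germ. The alternative gives the remaining claims. ∎

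**Proposition 2.2.** *Inside $\Sigma\mathsf{Germ}(\varphi)$, the space $\Sigma\mathsf{Att}(\varphi)$ is the closure of the set of ideals $J(\eta)$ with $\eta$ backward, and $\Sigma\mathsf{ARpair}(\varphi)$ is the closure of the set of all $J(\eta)$.*

*Proof.* Let $q\colon\mathsf{Germ}(\varphi)\to\mathsf L$ be either quotient map, and let $S$ be the corresponding set of ideals. By Lemma 2.1, $q(U)\not\le q(V)$ if and only if some member of $S$ contains $V$ but not $U$. Hence $S\subseteq\Sigma\mathsf L$, and every basic open set that meets $\Sigma\mathsf L$ meets $S$. ∎

As in [9], the *recurrent set* $\mathsf R(\varphi)$ is the union of the complete orbits $\gamma$ such that, for every $U$, either $\gamma\subseteq A_U$ or $\gamma\subseteq R_U$. It is preordered by $J(x)\subseteq J(x')$. The equivalence classes form the poset $\mathsf{RC}(\varphi)$, and $\Phi([x])=J(x)$. Both halves of a recurrent complete orbit have the same ideal, so $\Phi(\mathsf{RC}(\varphi))\subseteq\Sigma\mathsf{Att}(\varphi)$.

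## 3 Chain recurrence on arbitrary spaces

**In Sections 3–5 the system $\varphi$ is continuous.**

Put
$$\Gamma_t(U)=\operatorname{cl}\bigcup_{s\ge t}\varphi^s(U),\qquad \omega(U)=\bigcap_{t\ge0}\Gamma_t(U).$$
These sets are closed and forward invariant. If $U\preceq V$, then $\omega(U)\subseteq\omega(V)$. For an attracting neighborhood, $A_U\subseteq\omega(U)\subseteq\operatorname{cl}U$.

An open set $V$ is *$\tau$-strict* if $\Gamma_\tau(V)\subseteq V$, and *strict* if this holds for some $\tau>0$. By continuity, strict sets are attracting neighborhoods. Finite unions and intersections of $\tau$-strict sets are $\tau$-strict.

**Lemma 3.1.** *Every germ has a strict representative, and $B_U$ is the union of the strict sets $V\approx U$. In particular, $R_U$ is closed.*

*Proof.* Suppose $\varphi^t(\operatorname{cl}U)\subseteq\operatorname{int}U$ for $t\ge\tau$. For such $t$ put $V_t=\varphi^{-t}(\operatorname{int}U)$. Then $\Gamma_{t+\tau}(V_t)\subseteq\operatorname{cl}U\subseteq V_t$. So $V_t$ is strict and $V_t\approx U$. The sets $V_t$ cover $B_U$, and every strict $V\approx U$ lies in $B_V=B_U$. ∎

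Let $\mathscr U$ be an open cover of $X$ and let $\tau>0$. A *$(\mathscr U,\tau)$-chain* from $x$ to $y$ consists of points $x=x_0,\dots,x_n=y$, with $n\ge1$, and times $t_i\ge\tau$, such that $\varphi^{t_i}(x_{i-1})$ and $x_i$ lie in a common member of $\mathscr U$ for each $i$. Write $x\rightsquigarrow y$ if such a chain exists for every $(\mathscr U,\tau)$.

The *chain recurrent set* is $\mathsf{CR}(\varphi)=\{x:x\rightsquigarrow x\}$. It is preordered by letting $y\le x$ when $x\rightsquigarrow y$. The equivalence classes are the *chain components*, and they form the poset $\mathsf{CC}(\varphi)$.

**Lemma 3.2.**

1. *$x\rightsquigarrow y$ if and only if $y\in V$ for every strict $V$ with $x\in B_V$.*
2. *If $x\in\mathsf{CR}(\varphi)$, then for every $(\mathscr U,\tau)$ there is a tile of $J(x)$ any two points of which are joined by a $(\mathscr U,\tau)$-chain.*

*Proof.* (1) Let $K=\Gamma_\sigma(V)\subseteq V$ and $x\in B_V$. Choose $\tau$ such that $\varphi^t(V\cup\{x\})\subseteq K$ for $t\ge\tau$. For the cover $\{V,X\smallsetminus K\}$, every chain from $x$ with times at least $\tau$ has $x_i\in V$ for all $i\ge1$. This proves one implication.

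For the other, fix $(\mathscr U,\tau)$ and let $O$ be the set of endpoints of $(\mathscr U,\tau)$-chains from $x$. A member of $\mathscr U$ that meets $\varphi^t(O\cup\{x\})$ for some $t\ge\tau$ lies in $O$, and $O$ is the union of these members. Hence $O$ is open and $\tau$-strict, and $x\in B_O$. Taking $V=O$ gives $y\in O$.

(2) Keep $O$, and let $P$ be the set of points from which a $(\mathscr U,\tau)$-chain leads to $x$. By continuity $P$ is open. If $\varphi^t(z)\in\operatorname{cl}P$ with $t\ge\tau$, then a member of $\mathscr U$ containing $\varphi^t(z)$ meets $P$, so $z\in P$. Therefore the closed set $V=X\smallsetminus P$ is an attracting neighborhood.

For $s\ge0$, a $(\mathscr U,s+\tau)$-chain from $x$ to $x$ gives a $(\mathscr U,\tau)$-chain from $\varphi^s(x)$ to $x$. Thus $x\in R_V$. So $O\smallsetminus V=O\cap P$ is a tile of $J(x)$, and its points are joined through $x$. ∎

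**Proposition 3.3.** *The formula $\Phi([x])=J(x)$ defines a continuous order-embedding $\mathsf{CC}(\varphi)\to\Sigma\mathsf{ARpair}(\varphi)$.*

*Proof.* For strict $V$, Lemma 3.2(1) gives
$$\mathsf{CR}(\varphi)\cap B_V=\mathsf{CR}(\varphi)\cap V=\mathsf{CR}(\varphi)\cap\operatorname{cl}V .$$
This set is clopen in $\mathsf{CR}(\varphi)$, and it is the preimage of $\{I:V\notin I\}$ under $J$. So $J$ is continuous on $\mathsf{CR}(\varphi)$. The same identity and Lemma 3.2(1) show that, for chain recurrent points, $x\rightsquigarrow y$ if and only if $J(y)\subseteq J(x)$. ∎

For $I\in\Sigma\mathsf{Germ}(\varphi)$ define the closed, forward invariant sets
$$\Psi(I)=\bigcap_{U\notin I}\omega(U)\cap\bigcap_{V\in I}R_V,\qquad D=\bigcap_U\bigl(\omega(U)\cup R_U\bigr).$$
Since $\omega(U)\cap R_U=\varnothing$, we have $\Psi(I)=\{x\in D:J(x)=I\}$.

**Lemma 3.4.**

1. *$\mathsf R(\varphi)=\operatorname{Inv}(D)$ and $D\subseteq\mathsf{CR}(\varphi)$.*
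2. *If $X$ is $T_1$, then $D=\mathsf{CR}(\varphi)$, so the chain components are the nonempty sets $\Psi(I)$.*
3. *If $\varphi$ is proper, then $\mathsf R(\varphi)=D$.*

*Proof.* (1) A complete orbit $\gamma\subseteq D$ either lies in $R_U$ or misses it. In the second case $\gamma\subseteq\omega(U)\subseteq\operatorname{cl}U$, so $\gamma\subseteq A_U$. Conversely, $A_U\subseteq\omega(U)$ gives $\mathsf R(\varphi)\subseteq D$. If $x\in D\cap B_V$ with $V$ strict, then $x\in\omega(V)\subseteq V$. Hence $D\subseteq\mathsf{CR}(\varphi)$ by Lemma 3.2(1).

(2) Suppose $x\in B_U\smallsetminus\omega(U)$ with $U$ strict. For large $t$ the open set $V=U\smallsetminus\{x\}$ contains $\Gamma_t(U)$. So $V$ is strict and $V\approx U$. Then $x\in B_V\smallsetminus V$, and $x\notin\mathsf{CR}(\varphi)$.

(3) Let $x\in\Psi(I)$. Since $\varphi^1$ is closed, $\Gamma_{t+1}(U)\subseteq\varphi^1(\Gamma_t(U))$. The compact fiber $\varphi^{-1}(x)$ therefore meets each member of the directed family of closed sets $\Gamma_t(U)$, $U\notin I$, $t\ge0$. So it meets their intersection. The fiber also lies in $R_V$ for all $V\in I$. Thus $x$ has a preimage in $\Psi(I)$.

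Iterating gives points $x_n\in\Psi(I)$ with $x_0=x$ and $\varphi^1(x_{n+1})=x_n$. The formula $\gamma(t)=\varphi^{t+n}(x_n)$, $n\ge-t$, defines a complete orbit in $\Psi(I)$ through $x$. ∎

By (1) and Proposition 3.3, $\Phi\colon\mathsf{RC}(\varphi)\to\Sigma\mathsf{Att}(\varphi)$ is a continuous order-embedding. Its image consists of the ideals $I$ for which $\Psi(I)$ contains a complete orbit.

## 4 Priestley isomorphisms on compact spaces

**Theorem 4.1.** *Let $X$ be compact. Then $\Psi(I)\ne\varnothing$ for all $I\in\Sigma\mathsf{Germ}(\varphi)$, and*
$$\Phi\colon\mathsf{CC}(\varphi)\to\Sigma\mathsf{ARpair}(\varphi)=\Sigma\mathsf{Germ}(\varphi)$$
*is an isomorphism. For attracting neighborhoods,*
$$U\preceq V\iff B_U\subseteq B_V\iff\omega(U)\subseteq\omega(V).\tag{4.1}$$

*Proof.* Fix $I$. Consider the closed sets $\Gamma_t(U)\smallsetminus V$, where $t\ge0$, $U\notin I$, and $V\in I$ is strict. They are nonempty because $U\not\preceq V$, and they form a downward directed family. By Lemma 3.1 their intersection is $\Psi(I)$. Compactness gives $\Psi(I)\neq\varnothing$.

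Hence $\Phi$ maps $\mathsf{CC}(\varphi)$ onto $\Sigma\mathsf{Germ}(\varphi)$, which must then equal $\Sigma\mathsf{ARpair}(\varphi)$. Every chain component meets the compact set $D$, so $\mathsf{CC}(\varphi)$ is compact. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism, and Proposition 3.3 gives the isomorphism.

We already know that $U\preceq V$ implies both inclusions in (4.1). If $U\not\preceq V$, choose a prime ideal $I$ with $U\notin I$ and $V\in I$. A point of $\Psi(I)$ lies in $\omega(U)\subseteq B_U$, but not in $B_V\supseteq\omega(V)$. So both inclusions fail. ∎

**Theorem 4.2.** *Let $X$ be compact. The following are equivalent:*

1. *$\varphi$ satisfies (O);*
2. *$\Phi\colon\mathsf{RC}(\varphi|_Y)\to\Sigma\mathsf{ARpair}(\varphi|_Y)$ is an isomorphism for every closed, forward invariant $Y\subseteq X$.*

*If these conditions hold, the maps in (2.1) are isomorphisms and (KV) holds. They hold whenever $X$ is sober or $\varphi^1$ is closed.*

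*Proof.* Assume (O). By Theorem 4.1 every $\Psi(I)$ contains a complete orbit. So $\Phi$ maps $\mathsf{RC}(\varphi)$ onto $\Sigma\mathsf{Germ}(\varphi)$. Its image lies in $\Sigma\mathsf{Att}(\varphi)$, so the three spectra coincide.

It remains to show that $\mathsf{RC}(\varphi)$ is compact. Note that $\mathsf R(\varphi)$ need not be closed. Let $\{E_\alpha\}$ be a downward directed family of nonempty, relatively closed subsets of $\mathsf R(\varphi)$, each a union of components. Every $E_\alpha$ is forward invariant, because $J$ is constant along orbits. Hence $\bigcap_\alpha\operatorname{cl}E_\alpha$ is a nonempty, closed, forward invariant subset of $D$.

By (O) this set contains a complete orbit. By Lemma 3.4(1) that orbit lies in $\mathsf R(\varphi)\cap\operatorname{cl}E_\alpha=E_\alpha$ for every $\alpha$. So $\mathsf{RC}(\varphi)$ is compact and $\Phi$ is an isomorphism. Since (O) passes to closed subsystems, (2) follows.

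Assume (2), and let $Y\neq\varnothing$ be closed and forward invariant. The pairs $(\varnothing,Y)$ and $(\operatorname{Inv}(Y),\varnothing)$ are distinct, so $\mathsf{ARpair}(\varphi|_Y)$ has a prime ideal. Thus $\mathsf{RC}(\varphi|_Y)\ne\varnothing$, and $Y$ contains a complete orbit.

The last assertion is Lemma A.1. ∎

## 5 Priestley isomorphisms on noncompact spaces

**In this section $X$ is separable and metrizable, and $(t,x)\mapsto\varphi^t(x)$ is jointly continuous.** For $\mathbb T=\mathbb Z$ this is just continuity.

### 5.1 Convergence of chain Cauchy half-orbits

**Definition 5.1.** A half-orbit $\eta$ is *chain Cauchy* if for every $(\mathscr U,\tau)$ it has a tail in which there is a $(\mathscr U,\tau)$-chain from any point to any point. The chains may leave the tail. We say that $\eta$ *converges* to a component $\xi$ if $J(\eta)=\Phi(\xi)$.

We will build one cover that is adapted to infinitely many germs. This requires representatives that are strict with a common time, which we obtain from a standard Lyapunov function.

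**Lemma 5.2.** *Let $U$ be an attracting neighborhood and let $x\in X$.*

1. *If $x\in B_U$, there is a $1$-strict $V\approx U$ with $x\in V$.*
2. *If $x\notin\omega(U)$, there is a $1$-strict $V\approx U$ with $x\notin\operatorname{cl}V$.*

*Proof.* We may assume that $U$ is strict. Choose $n$ such that $K=\Gamma_n(U)\subseteq U$, and in case (2) also $x\notin K$. Let $v\colon X\to[0,1]$ be continuous, with $v^{-1}(0)=K$ and $v=1$ outside $U$. Put
$$m(y)=\int_{\mathbb T^+}e^s\,v(\varphi^s(y))\,ds\in[0,\infty],$$
where the integral is a sum if $\mathbb T=\mathbb Z$.

On the open set $\varphi^{-t}(U)$ the integrand vanishes for $s\ge t+n$. So $m$ is finite and continuous on $B_U$. It is infinite on $R_U$, and it is lower semicontinuous as a supremum of continuous partial integrals. Hence $m\colon X\to[0,\infty]$ is continuous. Moreover $m\circ\varphi^t\le e^{-t}m$.

For $0<c<\infty$ the set $V_c=\{m<c\}$ is therefore $1$-strict. Since $m=0$ on $K$, we have $U\preceq V_c$. An orbit starting in $V_c$ meets $U$ within a time bounded in terms of $c$, so $V_c\preceq U$. In case (1) take $c>m(x)$. In case (2) we have $m(x)>0$, and we take $c<m(x)$. ∎

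**Theorem 5.3.** *A half-orbit is chain Cauchy if and only if it converges to a chain component.*

*Proof.* Let $I=J(\eta)$. If $I=J(x)$ for some $x\in\mathsf{CR}(\varphi)$, then $\eta$ is chain Cauchy by Lemmas 3.2(2) and 2.1.

Suppose instead that $\eta$ does not converge, so that $\Psi(I)=\varnothing$. Each $x\in X$ then satisfies $x\notin\omega(U)$ for some $U\notin I$, or $x\in B_V$ for some $V\in I$. By Lemma 5.2, $x$ has a neighborhood that misses a tile of $I$ formed from $1$-strict sets. Countably many of these neighborhoods cover $X$. Taking finite intersections and unions, we obtain $1$-strict sets
$$U_1\supseteq U_2\supseteq\cdots\ \text{ not in } I,\qquad V_1\subseteq V_2\subseteq\cdots\ \text{ in } I,$$
such that every point has a neighborhood missing one of the decreasing tiles $T_k=U_k\smallsetminus V_k$. Put $T_0=X$.

For each $x$ choose $j(x)\ge1$ and an open set $N_x\ni x$ such that

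- (a) $N_x\cap T_{j(x)}=\varnothing$;
- (b) for every $W\in\{U_k,V_k:1\le k\le j(x)\}$, either $N_x\subseteq W$ or $N_x\cap\Gamma_1(W)=\varnothing$.

Condition (b) can be met because it involves finitely many open sets $W$, each containing the closed set $\Gamma_1(W)$. Let $\mathscr U=\{N_x:x\in X\}$.

*Claim. If a $(\mathscr U,1)$-chain $x_0,\dots,x_n=x_0$ has one point in $T_m$, then all its points lie in $T_m$.*

We show by induction on $k\le m$ that all the points lie in $T_k$. This is clear for $k=0$. Suppose they lie in $T_{k-1}$. Every member $N_x$ used by the chain meets $T_{k-1}$, so $j(x)\ge k$ by (a).

Let $W$ be $U_k$ or $V_k$. If $x_{i-1}\in W$, then $\varphi^{t_i}(x_{i-1})\in\Gamma_1(W)$, and (b) gives $x_i\in W$. As the chain is closed, either all its points lie in $W$ or none do. One of them lies in $T_m\subseteq U_k\smallsetminus V_k$, so all of them lie in $T_k$. This proves the claim.

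Now suppose that $\eta$ is chain Cauchy. Take a tail as in Definition 5.1 for $(\mathscr U,1)$, and a point $y$ of this tail. By Lemma 2.1 the tail meets every $T_m$. So for every $m$ there is a closed chain through $y$ and a point of $T_m$. The claim gives $y\in\bigcap_mT_m=\varnothing$, a contradiction. ∎

### 5.2 The criterion

**Theorem 5.4.**

1. *$\Phi\colon\mathsf{CC}(\varphi)\to\Sigma\mathsf{ARpair}(\varphi)$ is an isomorphism if and only if no infinite family of chain components is locally finite, and every half-orbit is chain Cauchy.*
2. *(KV) holds if and only if no infinite family of recurrent components is locally finite in $\mathsf R(\varphi)$, and every backward half-orbit is chain Cauchy with a limit that contains a complete orbit.*

*If $\varphi$ is proper, then $\mathsf{RC}(\varphi)=\mathsf{CC}(\varphi)$, and the requirement on the limit in (2) is automatic.*

*Proof.* In both cases $\Phi$ is a continuous order-embedding into a compact Hausdorff space. By Proposition 2.2, it is an isomorphism if and only if its domain is compact and its image contains the ideals $J(\eta)$. Here $\eta$ ranges over all half-orbits in case (1), and over the backward ones in case (2). By Theorem 5.3 and Lemma 3.4, the condition on the image is the stated condition on half-orbits.

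Let $Z$ be $\mathsf{CR}(\varphi)$ in case (1) and $\mathsf R(\varphi)$ in case (2). The domain of $\Phi$ is a Hausdorff quotient of the Lindelöf space $Z$. It is therefore compact if and only if it has no infinite closed discrete subset. A set of components is closed and discrete exactly when the union of each of its subfamilies is closed in $Z$. For pairwise disjoint closed sets, this is equivalent to local finiteness in $Z$. In case (1) the set $Z=D$ is closed, so local finiteness in $Z$ and in $X$ agree.

The last assertion follows from Lemma 3.4(2) and (3). ∎

## 6 Compactification

### 6.1 Continuous systems

Let $\varphi$ be continuous on an arbitrary space $X$. Let $\widehat X$ be the set of prime filters in the lattice of open subsets of $X$, with basic open sets $\widehat O=\{p:O\in p\}$. Being the Stone spectrum of a distributive lattice, $\widehat X$ is compact and sober [7, Ch. II.3]. The formula
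$$\widehat\varphi^{\,t}(p)=\{O:\varphi^{-t}(O)\in p\}$$
defines a continuous system on $\widehat X$. The map $\iota(x)=\{O:x\in O\}$ is continuous and equivariant, with dense image. It is an embedding if $X$ is $T_0$.

If $O\cup O'=X$, then $\widehat O\cup\widehat{O'}=\widehat X$. Passing to complements gives

$(\ast)$ *the images under $\iota$ of disjoint closed sets have disjoint closures.*

The maps $\widehat\varphi^{\,t}$ need not be closed, and this is where we need the sober case of Theorem 4.2. If $X$ is normal and Hausdorff, the Čech–Stone compactification $\beta X$ also satisfies $(\ast)$ and carries an extension of $\varphi$.

**Theorem 6.1.** *Let $\psi$ be a continuous system on a compact sober space $Y$. Let $\iota\colon X\to Y$ be continuous and equivariant, with dense image, and assume $(\ast)$. For example, $Y=\widehat X$, or $Y=\beta X$ when $X$ is normal and Hausdorff. Then $W\mapsto\iota^{-1}(W)$ induces an isomorphism $\mathsf{Germ}(\psi)\to\mathsf{Germ}(\varphi)$. Consequently*
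$$\mathsf{RC}(\psi)\cong\Sigma\mathsf{Att}(\psi)\cong\Sigma\mathsf{Germ}(\varphi).$$
*Under this isomorphism, $\Sigma\mathsf{ARpair}(\varphi)$ is the closure of the set of components $\xi$ with $\Phi(\xi)=J(\iota\eta)$ for some half-orbit $\eta$ of $\varphi$. Restricting to backward half-orbits gives $\Sigma\mathsf{Att}(\varphi)$.*

*Proof.* Taking preimages under $\iota$ preserves attracting neighborhoods, unions, intersections and $\preceq$.

Suppose $\iota^{-1}(W)\preceq\iota^{-1}(W')$. By density, $\operatorname{int}W\subseteq\operatorname{cl}\iota(\iota^{-1}W)$. Hence $\psi^t(\operatorname{int}W)\subseteq\operatorname{cl}W'$ for large $t$, and so $W\preceq W'$. This proves injectivity.

For surjectivity let $U\subseteq X$ be $\tau$-strict. Put $K=\Gamma_\tau(U)$ and $W=Y\smallsetminus\operatorname{cl}\iota(X\smallsetminus U)$. By $(\ast)$ we have $\operatorname{cl}\iota(K)\subseteq W$. Thus $K\subseteq\iota^{-1}(W)\subseteq U$, which gives $\iota^{-1}(W)\approx U$. By density $W\subseteq\operatorname{cl}\iota(U)$, so $\psi^t(W)\subseteq\operatorname{cl}\iota(K)$ for $t\ge\tau$. Hence $W$ is strict.

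The isomorphism matches $J(\iota\eta)$ with $J(\eta)$. The remaining claims follow from Theorem 4.2 and Proposition 2.2. ∎

### 6.2 The smaller spectra cannot be realized

**Theorem 6.2.** *Let $\varphi^t(r,y)=(r+t,y)$ on $\mathbb R^2$. Neither $\mathsf{Germ}(\varphi)\to\mathsf{ARpair}(\varphi)$ nor $\mathsf{Germ}(\varphi)\to\mathsf{Att}(\varphi)$ has a right inverse that is a homomorphism of bounded lattices.*

*Consequently, if $\iota$ is a continuous equivariant map from $\mathbb R^2$ into any continuous system $\psi$ on a compact space, then $W\mapsto\iota^{-1}(W)$ does not induce an isomorphism from $\mathsf{ARpair}(\psi)=\mathsf{Germ}(\psi)$ onto $\mathsf{ARpair}(\varphi)$ or onto $\mathsf{Att}(\varphi)$.*

*Proof.* For continuous $g\colon\mathbb R\to[-\infty,\infty]$ the set $\{(r,y):r>g(y)\}$ is $1$-strict. Its attractor is $\mathbb R\times g^{-1}(-\infty)$ and its repeller is $\mathbb R\times g^{-1}(\infty)$. Hence for every closed $F\subseteq\mathbb R$, the set $\mathbb R\times F$ is an attractor and $P_F=(\varnothing,\mathbb R\times F)$ is an attractor-repeller pair. Note that $P_F\vee P_{F'}=P_{F\cap F'}$.

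Suppose $\sigma$ is a right inverse on $\mathsf{ARpair}(\varphi)$. Let $U_0$ and $U_1$ represent $\sigma(P_\varnothing)$ and $\sigma(P_{\mathbb N})$. Since $R_{U_0}=\varnothing$, for each $n\in\mathbb N$ there is $r_n$ with $(r_n,n)\in\operatorname{int}U_0$. The point $(r_n+n,n)$ lies in $R_{U_1}$, hence outside $\operatorname{cl}U_1$. So we can choose $y_n\in(n,n+\frac12)$ with
$$(r_n,y_n)\in U_0,\qquad (r_n+n,y_n)\notin U_1 .$$
The set $F=\{y_n:n\in\mathbb N\}$ is closed and disjoint from $\mathbb N$. Let $U_2$ represent $\sigma(P_F)$. Then $(r_n+n,y_n)\in R_{U_2}$, so $\varphi^n(U_0)\not\subseteq U_1\cup U_2$ for every $n$. But $P_{\mathbb N}\vee P_F=P_\varnothing$ forces $U_0\approx U_1\cup U_2$, a contradiction.

Suppose next that $\sigma$ is a right inverse on $\mathsf{Att}(\varphi)$. A representative $U$ of $\sigma(\mathbb R\times\{0\})$ contains $(0,y)$ for some $y\neq0$. So does a representative $U'$ of $\sigma(\mathbb R\times\{y\})$. The two attractors are disjoint, so $U\cap U'\approx\varnothing$. This means $U\cap U'=\varnothing$, again a contradiction.

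Finally, an isomorphism as in the statement factors through $\mathsf{Germ}(\varphi)$, and so it would yield a right inverse. ∎

### 6.3 Arbitrary systems

A discontinuous system cannot be embedded topologically in a continuous one. Its spectrum can still be represented dynamically.

**Theorem 6.3.** *Let $\varphi$ be any dynamical system on any space $X$. There are a continuous system $\psi$ on a compact Hausdorff space $Y$ and an equivariant map $\varepsilon\colon X\to Y$, not necessarily continuous, such that $N\mapsto\varepsilon^{-1}(N)$ induces an isomorphism $\mathsf{Germ}(\psi)\to\mathsf{Germ}(\varphi)$. In particular, $\mathsf{RC}(\psi)\cong\Sigma\mathsf{Germ}(\varphi)$.*

Here "induces" includes the assertion that $\varepsilon^{-1}(N)$ is $\approx$-equivalent to an attracting neighborhood.

*Proof.* Let $\mathsf L$ be the lattice of forward invariant subsets of $X$ that are equivalent to an attracting neighborhood. It is closed under the maps $\varphi^{-t}$. Since $U\approx\bigcap_{t\ge0}\varphi^{-t}(U)$ for attracting $U$, we have $\mathsf L/{\approx}=\mathsf{Germ}(\varphi)$.

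Let $Y\subseteq[0,1]^{\mathsf L}$ be the closed set of bounded lattice homomorphisms $h\colon\mathsf L\to[0,1]$. Define
$$\psi^t(h)(W)=h(\varphi^{-t}W)^{\exp(-t)},\qquad \varepsilon(x)(W)=\mathbf 1_W(x),\qquad N_W=\{h:h(W)>\tfrac12\}.$$
Then $\psi$ is a continuous system and $\varepsilon$ is equivariant. As $W\subseteq\varphi^{-t}W$, each $N_W$ is an attracting neighborhood. The map $W\mapsto N_W$ is a lattice homomorphism with $\varepsilon^{-1}(N_W)=W$. If $W\preceq W'$, then $W\subseteq\varphi^{-t}W'$ for large $t$, so $N_W\preceq N_{W'}$. The converse follows by applying $\varepsilon^{-1}$.

It remains to show that every attracting neighborhood $N$ of $\psi$ is equivalent to some $N_W$. Let $Z\subseteq Y$ consist of the $\{0,1\}$-valued homomorphisms that are constant on $\approx$-classes. These are fixed points of $\psi$. The map $z\mapsto z^{-1}(0)$ is an order-reversing homeomorphism $Z\to\Sigma\mathsf{Germ}(\varphi)$.

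Each orbit $\psi^t(h)$ converges to a point $h_\infty\in Z$, where $h_\infty(W)=1$ if and only if $h(\varphi^{-t}W)>0$ for some $t$. Since $B_N$ is open and contains $\operatorname{cl}N$,
$$h\in B_N\iff h_\infty\in B_N.\tag{6.1}$$
The set $Z\cap B_N=Z\cap\operatorname{int}N=Z\cap\operatorname{cl}N$ is clopen in $Z$.

This set is also an up-set. Let $z\le z'$ in $Z$ with $z\in B_N$. For $0<s<1$ the function $h_s=(1-s)z+sz'$ belongs to $Y$, because its two nontrivial upper level sets are prime filters. We have $(h_s)_\infty=z'$, and $h_s\in B_N$ for small $s$. So $z'\in B_N$ by (6.1).

By Priestley duality there is $W\in\mathsf L$ with
$$Z\cap B_N=\{z\in Z:z(W)=1\}=Z\cap B_{N_W}.$$
Now (6.1) gives $B_N=B_{N_W}$, and (4.1) gives $N\approx N_W$. The last claim follows from Theorem 4.2. ∎

## 7 Examples and discussion

**Example 7.1 (failure of (KV) on a compact $T_1$-space).** We attach a connecting orbit to a cofinite shift like the one in [9, Sect. 3]. Let $X$ be the topological sum of the convergent sequence $X_+=\{0,1,2,\dots\}\cup\{\infty\}$ and the space
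$$X_-=\{-1,-2,\dots\}\cup\{p_0,p_1,\dots\}.$$
The open sets of $X_-$ are the cofinite sets and the sets of negative integers. Then $X$ is compact and $T_1$. The map given by $k\mapsto k+1$, $\infty\mapsto\infty$ and $p_n\mapsto p_{n+1}$ is continuous and injective.

Its complete orbits are $\mathbb Z$ and $\{\infty\}$. An attractor containing $\mathbb Z$ also contains $\infty$, and $X_+$ is an attracting neighborhood. So the attractors are $\varnothing$, $\{\infty\}$ and $\mathbb Z\cup\{\infty\}$, and $\Sigma\mathsf{Att}(\varphi)$ has two points. The orbit $\mathbb Z$ is not recurrent, as $U=X_+$ shows. Hence $\mathsf{RC}(\varphi)$ has only one point.

**Example 7.2 (one discontinuity).** Let $f$ be an increasing homeomorphism of $(0,1]$ with an attracting fixed point at each $1/k$. Choose pairwise disjoint compact intervals $Q_k$, each a neighborhood of $1/k$ in $(0,1]$, with $f(Q_k)\subseteq\operatorname{int}Q_k$. Extend $f$ to $[0,1]$ by $f(0)=1$.

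For every $S\subseteq\mathbb N$ with $1\in S$, the set $\bigcup_{k\in S}Q_k$ is an attracting neighborhood. Its attractor contains $1/k$ exactly when $k\in S$. Distinct nonprincipal ultrafilters $u$ on $\mathbb N$ therefore give distinct prime ideals
$$\bigl\{A\in\mathsf{Att}(\varphi):\{k:1/k\in A\}\notin u\bigr\}.$$
All three spectra thus have at least $2^{\mathfrak c}$ points. Under no definition of recurrence can they be represented by disjoint nonempty subsets of $[0,1]$.

**Example 7.3 (the conditions of Theorem 5.4).** Translation on $\mathbb R$ has no components and has non-Cauchy backward half-orbits. The identity on $\mathbb N$ has only Cauchy half-orbits, but its components form an infinite locally finite family. So the two conditions are independent.

The Cauchy condition is weaker than the existence of cluster points. Slow down an irrational linear flow on the torus so that it has exactly one rest point, and delete that point. Some forward half-orbit has all its tails dense, so every nonempty attracting neighborhood is dense and equivalent to $X$. Thus $X$ is a single recurrent component and (KV) holds. Yet the backward half-orbit emanating from the puncture has no cluster point.

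The implication from Cauchy to convergent in Theorem 5.3 uses separability, metrizability and joint continuity. We do not claim that the criterion of Theorem 5.4 holds without them. For other spaces and systems, Theorems 6.1 and 6.3 describe the spectrum.

## Appendix A Complete orbits in compact spaces

A space is *sober* if every nonempty irreducible closed set is the closure of a unique point. The following argument is the one behind the inverse limit theorems in [12] and [5, Ch. 0, Thm. 2.2.20].

**Lemma A.1.** *Let $\varphi$ be continuous and $X$ compact. If $X$ is sober or $f=\varphi^1$ is closed, then (O) holds.*

*Proof.* Let $F\ne\varnothing$ be closed and forward invariant. Consider the sequences $(C_n)_{n\ge0}$ of nonempty closed subsets of $F$ with $f(C_{n+1})\subseteq C_n$, ordered by termwise inclusion. The constant sequence $F$ is one of them. By compactness and Zorn's lemma there is a minimal one, $(C_n)$. The sequence $(\operatorname{cl}f(C_{n+1}))_n$ is also admissible, so
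$$\operatorname{cl}f(C_{n+1})=C_n\quad\text{for all }n.$$
It suffices to find $x_n\in C_n$ with $f(x_{n+1})=x_n$, since then $\gamma(t)=\varphi^{t+n}(x_n)$ is a complete orbit in $F$. If $f$ is closed, then $f(C_{n+1})=C_n$, and we choose the points successively.

Suppose $X$ is sober. We show that each $C_m$ is irreducible. Let $C_m=E\cup E'$ with $E,E'$ closed. For $n\ge m$ put $E_n=C_n\cap f^{-(n-m)}(E)$, and define $E'_n$ likewise. Then $C_n=E_n\cup E'_n$, and $f$ maps $E_{n+1}$ into $E_n$ and $E'_{n+1}$ into $E'_n$. So one of the two sequences, say $(E_n)$, has all its terms nonempty. The sequence $C_0,\dots,C_{m-1},E_m,E_{m+1},\dots$ is admissible, and minimality gives $E=C_m$.

Hence $C_n=\operatorname{cl}\{x_n\}$ for a unique point $x_n$. By continuity, $\operatorname{cl}\{f(x_{n+1})\}=\operatorname{cl}f(C_{n+1})=C_n$. Uniqueness gives $f(x_{n+1})=x_n$. ∎
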